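\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[thm]{Problem}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\SO}{\mathsf{SO}}
\newcommand{\SE}{\mathsf{SE}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\MSE}{MSE}

\title{A short proof of the sample complexity bounds\\ for orbit recovery under rigid motions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
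\maketitle

\begin{abstract}
We consider the estimation of a signal from $N$ copies that are randomly rotated, translated to unknown positions, and observed in white noise of variance $\sigma^2$. Suppose that $d$ rotational moments are needed to identify the signal up to rotation. Balanov, Bendory and Edidin showed that, under a condition at the boundary of the support, the sample complexity lies between $\sigma^{2d}$ and $\sigma^{2d+4}$, both for orbit recovery under $\SE(n)$ and for multi-target detection.

We give a short, self-contained proof of this theorem, with one argument for both models. The signal space is finite-dimensional, so only finitely many smoothed autocorrelations have to be estimated. Adding imaginary noise to the data makes their empirical versions exactly unbiased, and a single inequality converts their accuracy into accuracy for the orbit. The proof uses no stochastic calculus, and the resulting bounds are non-asymptotic and need no compact parameter space.
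\end{abstract}

\section{Introduction}

\subsection{Problem setup}

Let $f$ be an unknown function supported in a ball of $\R^n$. In \emph{orbit recovery under $\SE(n)$}, the data are $N$ independent noisy images, each containing one rotated and translated copy of $f$. In \emph{multi-target detection} (MTD), the $N$ copies lie in one large noisy image. Both are idealizations of structure determination by cryo-electron tomography, in the regime where the noise is too strong for the copies to be located. The task is to estimate $f$ up to rotation, and the \emph{sample complexity} is the number of copies this requires as $\sigma\to\infty$.

\subsection{Moments and autocorrelations}

When the positions are known, only the compact group $\SO(n)$ acts. The sample complexity is then of order $\sigma^{2d}$, where $d$ is the number of moments needed to identify the orbit~\cite{APS,BBK,BRW}. When the positions are unknown, one uses autocorrelations, which are moments integrated over all translations. Balanov, Bendory and Edidin~\cite{BBE} found that two extra orders compensate for this integration. Their main theorem is the following.

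\begin{thm}[Informal; {\cite[Theorems 1.3, 4.6 and 5.7]{BBE}}]\label{thm:informal}
Suppose that $f$ has nonzero antipodal correlation on the boundary of the ball, and that $d$ is the least number of $\SO(n)$ moments that identify its orbit. Under $\SE(n)$, and in well-separated MTD, accurate recovery is possible when $N/\sigma^{2d+4}\to\infty$, and is impossible unless $N/\sigma^{2d}\to\infty$.
\end{thm}

\subsection{Motivating question and main contributions}

Most of the proof in~\cite{BBE} is spent on estimating autocorrelations pointwise, which requires products of values of white noise. It uses mollified multiple Wiener--It\^o integrals, Wick expansions with Dirac correction terms, a consistency theorem for extremum estimators, and a separate law of large numbers for MTD. The lower bound is quoted from~\cite{BKB}. This raises the question:
\begin{quote}
\emph{Can the theorem be proved without multiplying point values of white noise?}
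\end{quote}
We answer it with a complete proof of Theorem~\ref{thm:informal}, stated formally as Theorem~\ref{thm:main}. There are three simplifications.

\paragraph{One model.} Placing the $\SE(n)$ images side by side produces a well-separated MTD image. Each bound therefore has to be proved only once.

\paragraph{Finitely many unbiased statistics.} The autocorrelations of all candidate signals lie in a finite-dimensional space, so they are determined by their integrals against finitely many fixed smooth functions. Each integral is estimated by sliding a product of linear filters over the data. If independent imaginary noise is added first, every noise term has mean zero by rotational symmetry in $\mathbb{C}$, and there is no bias to compute.

\paragraph{One inequality for the inversion.} The second autocorrelation contains the energy of the signal. This gives a global bound on the orbit error in terms of the autocorrelation error. Taking expectations bounds the mean-squared error directly.

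\paragraph{Work structure.} Section~\ref{sec:problems} sets up the models and reviews earlier work. Section~\ref{sec:extraction} states the extraction of moments from autocorrelations, and Section~\ref{sec:complexity} states the statistical results. Appendices~\ref{app:extraction} and~\ref{app:stat} contain the proofs, which rely on no result from the cited papers.

\section{Problem statements}\label{sec:problems}

\paragraph{Notation.} Let $B\subset\R^n$ be the closed ball of radius $R$ about the origin, and let $G=\SO(n)$. Functions on $B$ are extended by zero, and $f_Q(x)=f(Q^{-1}x)$ for $Q\in G$. The orbit of $f$ is $Gf$. Norms and inner products of signals are those of $L^2$. \emph{White noise} on $\Omega\subset\R^n$ is a centered Gaussian process $\xi(\varphi)$, $\varphi\in L^2(\Omega)$, with covariance $\sigma^2\ip{\varphi}{\psi}$. To observe $y=u+\xi$ means to observe the variables $y(\varphi)=\ip{u}{\varphi}+\xi(\varphi)$. We take $\sigma\ge1$ throughout.

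\subsection{Assumptions on the signal}

As in~\cite{BBE}, signals are continuous on $B$ and belong to a finite-dimensional $G$-invariant space $V$ of real functions. The \emph{antipodal correlation} of $f\in V$ is
\[
C_f=\int_{S^{n-1}}f(R\theta)\,f(-R\theta)\,d\theta .
\]
It satisfies $C_{f_Q}=C_f$, because surface measure is rotation invariant. The upper bound will assume $C_f\ne0$.

\subsection{The three observation models}

In each problem, $f\in V$ is unknown, and $Q_1,\dots,Q_N$ are drawn independently from a fixed distribution $\rho$ on $G$, which need not be uniform. Rotations, translations and noise are mutually independent.

\begin{problem}[Orbit recovery under $\SO(n)$]\label{prob:SO}
Observe $Y_\ell=f_{Q_\ell}+\sigma Z_\ell$ for $1\le\ell\le N$, where the $Z_\ell$ are independent standard Gaussian vectors in $V$.
\end{problem}

\begin{problem}[Orbit recovery under $\SE(n)$]\label{prob:SE}
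Observe $y_\ell=f_{Q_\ell}(\cdot-t_\ell)+\xi_\ell$ on a fixed compact set $D$, for $1\le \ell\le N$. The $\xi_\ell$ are independent white noises. The $t_\ell$ are i.i.d.\ with an unknown distribution, and $t_\ell+B\subset D$.\footnote{If $D$ is only assumed to contain the support of each copy, enlarge it to $D+2B$ by padding the observations with simulated noise.}
\end{problem}

\begin{problem}[Well-separated MTD]\label{prob:MTD}
Observe
\begin{equation}\label{eq:model}
y=\sum_{\ell=1}^N f_{Q_\ell}(\cdot-x_\ell)+\xi
\end{equation}
on $\Omega=[-MR,MR]^n$, where $M\ge1$ and $\xi$ is white noise. The positions $x_\ell$ are deterministic and unknown, the balls $x_\ell+B$ lie in $\Omega$, and the positions are more than $4R$ apart. The density $\gamma=N\vol(2B)/\vol(\Omega)$ is fixed.
\end{problem}

\subsection{A common form for SE(n) and MTD}

Problems~\ref{prob:SE} and~\ref{prob:MTD} both consist of observing~\eqref{eq:model} on a known compact set $\Omega$, where
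\begin{equation}\label{eq:common}
x_\ell+B\subset\Omega,\qquad |x_\ell-x_{\ell'}|>4R\quad(\ell\ne\ell'),\qquad \vol(\Omega+B)\le\kappa N
\end{equation}
for a constant $\kappa$. For MTD, take $\kappa=2^n\vol(2B)/\gamma$. For $\SE(n)$, fix a vector $w$ of length $\operatorname{diam}D+5R$ and move the $\ell$-th image to $D+\ell w$. Then $\Omega=\bigcup_\ell(D+\ell w)$, $x_\ell=t_\ell+\ell w$ and $\kappa=\vol(D+B)$. From now on we use only~\eqref{eq:model} and~\eqref{eq:common}, with positions that are independent of the rotations and the noise.

\subsection{Prior work}

\paragraph{Extraction from the boundary.} Bendory, Boumal, Leeb, Levin and Singer~\cite{BBLLS} recover a discrete one-dimensional signal from its third autocorrelation by placing two of the three arguments at the ends of the support. The version with rotations and antipodal points is due to~\cite{BBE}. Our proof of Theorem~\ref{thm:extraction} follows their geometric idea. We normalize by the volume of a single lens, rather than that of the ball swept out by all the lenses, so that only continuity is needed.

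\paragraph{Statistical tools.} Estimating invariant polynomials and matching their values is the standard route to upper bounds for compact groups; see~\cite{BBK}. Removing Gaussian bias with imaginary noise is a device from measurement error models~\cite{Stef,StefCook}, and it is a randomized form of the Hermite correction. For the lower bound, we combine the reduction to known positions from~\cite{BKB} with the $\chi^2$ computation of Bandeira, Rigollet and Weed~\cite{BRW}. We reproduce both for completeness.

\paragraph{Other MTD models.} Abraham, Balanov, Bendory and Esteve-Yag\"ue~\cite{ABBE} analyze discrete MTD with random, non-overlapping placements through mixing properties. Little, Sanz-Alonso, Sweeney and Yang~\cite{LSSY} treat functional MTD with stationary Gaussian noise by bispectrum inversion.

\paragraph{The contribution of this paper.} The theorem belongs to~\cite{BBE}, and the individual tools are known. What is new is the proof of the upper bound in Appendices~\ref{app:estimate} and~\ref{app:upper}, which replaces the statistical analysis in Appendices B--D of~\cite{BBE}.

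\section{From SE(n) autocorrelations to SO(n) moments}\label{sec:extraction}

\begin{definition}[Moments and autocorrelations]
For $f\in V$ and $k\ge1$, set
\[
M_f^{(k)}(\eta_1,\dots,\eta_k)=\E_{Q\sim\rho}\prod_{j=1}^k f_Q(\eta_j),\qquad
A_f^{(k)}(\tau_1,\dots,\tau_k)=\int_{\R^n}M_f^{(k)}(x+\tau_1,\dots,x+\tau_k)\,dx ,
\]
and let $M_f^{(0)}=1$. A list of such functions \emph{determines the orbit of $f$} if every $h\in V$ with the same list belongs to $Gf$. In such comparisons, all arguments range over $B$.
\end{definition}

Translating $f$ does not change $A_f^{(k)}$, so this is the autocorrelation of~\cite{BBE}. Both functions are continuous on $B^k$ by dominated convergence.

For $0<r<R$ and a unit vector $\theta$, consider the lens
\[
\Lambda_r(\theta)=\{x:\ x+r\theta\in B,\ x-r\theta\in B\}.
\]
Its volume $v(r)$ is positive and does not depend on $\theta$.

\begin{thm}[Extraction; cf.\ {\cite[Theorem 3.6]{BBE}}]\label{thm:extraction}
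Let $f$ be continuous on $B$, let $k\ge0$, and let $\eta=(\eta_1,\dots,\eta_k)$ consist of interior points of $B$. Then
\begin{equation}\label{eq:extraction}
\lim_{r\uparrow R}\frac1{v(r)}\int_{S^{n-1}}A_f^{(k+2)}(r\theta,-r\theta,\eta)\,d\theta=C_f\,M_f^{(k)}(\eta).
\end{equation}
In particular, if $C_f\neq0$, then
\[
M_f^{(k)}(\eta)=\lim_{r\uparrow R}\frac{\int_{S^{n-1}}A_f^{(k+2)}(r\theta,-r\theta,\eta)\,d\theta}{\int_{S^{n-1}}A_f^{(2)}(r\theta,-r\theta)\,d\theta}.
\]
\end{thm}

The values of $M_f^{(k)}$ on the boundary follow by continuity. The formula itself can fail there. For $f=\mathbf 1_B$, $k=1$ and $|\eta_1|=R$, at most half of each lens contributes, so the ratio is at most $1/2$, while the moment is $1$.

\begin{corollary}[Identifiability]\label{cor:ident}
Let $f\in V$ with $C_f\ne0$, and let $d\ge1$.
\begin{enumerate}
\item If $M_f^{(1)},\dots,M_f^{(d)}$ determine the orbit of $f$, then so do $A_f^{(2)},\dots,A_f^{(d+2)}$.
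\item If $M_f^{(d)}$ alone determines the orbit of $f$, then so does $A_f^{(d+2)}$ alone.
\end{enumerate}
\end{corollary}

Both results are proved in Appendix~\ref{app:extraction}.

\section{Sample complexity under rigid motions and in MTD}\label{sec:complexity}

\subsection{Performance metric}

The error of an estimator $\hat f$ at the signal $f$ is
\[
\MSE(\hat f,f)=\E\,\dist(\hat f,Gf)^2 .
\]
This is the error used in~\cite{BBE}, without the constant factor $\|f\|^{-2}$. An estimator may be randomized and may depend on $V,\rho,\sigma,N,\Omega$ and $\kappa$, but not on $f$ or the positions. Since a constant estimator is exact at one signal, the bounds have their usual meaning. An upper bound exhibits one estimator that works for all signals satisfying the hypotheses. A lower bound exhibits a second orbit such that no estimator works for both.

The letter $K$ denotes positive constants that may change from line to line. They never depend on $\sigma,N,\Omega,\kappa$ or the positions.

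\subsection{Estimating the autocorrelations}

Fix $m\ge2$. Let $\mathcal E_k\subset C(B^k)$ be the linear span of $\{A_h^{(k)}:h\in V\}$. Since $A_h^{(k)}$ is a polynomial in the coordinates of $h$, with coefficients in $C(B^k)$, this space is finite-dimensional. Give $\mathcal E=\mathcal E_1\oplus\dots\oplus\mathcal E_m$ the supremum norm, and put
\[
P(h)=\big(A_h^{(1)},\dots,A_h^{(m)}\big)\in\mathcal E,\qquad \beta=\sqrt{\kappa\sigma^{2m}/N}.
\]

\begin{proposition}\label{prop:estimate}
There is an $\mathcal E$-valued estimator $\widehat P$ such that, for every $f\in V$,
\[
\E\|\widehat P-P(f)\|_\infty\le K\beta ,
\]
where $K$ may depend on $f$.
\end{proposition}

\subsection{Sample complexity bounds}

The next two propositions give an upper bound in terms of autocorrelations and a lower bound in terms of moments.

\begin{proposition}\label{prop:upper}
There is an estimator $\hat f$ with the following property. If $P(f)$ determines the orbit of $f$, then for every $\epsilon>0$ there is $K$ such that
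\[
\MSE(\hat f,f)\le\epsilon+K\beta .
\]
\end{proposition}

\begin{proposition}\label{prop:lower}
Let $f,h\in V$ satisfy $\Delta=\dist(h,Gf)>0$ and $M_h^{(k)}=M_f^{(k)}$ for all $k<d$. There is $K$ such that every estimator satisfies
\[
\max\big\{\MSE(\hat f,f),\,\MSE(\hat f,h)\big\}\ge\frac{\Delta^2}{16}\exp\big(-KN/\sigma^{2d}\big).
\]
\end{proposition}

Propositions~\ref{prop:estimate}--\ref{prop:lower} are proved in Appendix~\ref{app:stat}. The main theorem follows at once.

\begin{thm}[Sample complexity under $\SE(n)$ and in MTD]\label{thm:main}
Consider Problem~\ref{prob:SE} or Problem~\ref{prob:MTD}. Let $f\in V$ satisfy $C_f\ne0$, and let $d\ge1$ be the least integer such that $M_f^{(1)},\dots,M_f^{(d)}$ determine the orbit of $f$.
\begin{enumerate}
\item The autocorrelations of order at most $d+2$ determine the orbit of $f$. If $M_f^{(d)}$ alone determines it, so does $A_f^{(d+2)}$ alone.
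\item The estimator of Proposition~\ref{prop:upper} with $m=d+2$ has $\MSE(\hat f,f)\le\epsilon$ whenever $N\ge K(f,\epsilon)\,\kappa\,\sigma^{2d+4}$. In particular, its error tends to zero if $N/\sigma^{2d+4}\to\infty$.
\item There is $h\in V\setminus Gf$ such that the error of an estimator can tend to zero at both $f$ and $h$ only if $N/\sigma^{2d}\to\infty$.
\end{enumerate}
In the notation of~\cite{BBE}, the sample complexity $N^*$ of either problem satisfies
\[
\omega(\sigma^{2d})\le N^*(\sigma^2)\le\omega(\sigma^{2d+4}).
\]
\end{thm}

\begin{proof}
Part 1 is Corollary~\ref{cor:ident}. Given Part 1, Proposition~\ref{prop:upper} applied with $\epsilon/2$ gives Part 2. Since $d$ is minimal, some $h\notin Gf$ shares the moments of $f$ of all orders below $d$; for $d=1$, take $h=0$. Proposition~\ref{prop:lower} then gives Part 3.
\end{proof}

\begin{remark}[The meaning of $d$]
We define $d$ through the moments \emph{up to} order $d$, as in~\cite[Section 1.2]{BBE}. The formal statements there refer to the single moment of order $d$. If a single moment of order $d'$ determines the orbit, then $d\le d'$, so the upper bound $\omega(\sigma^{2d'+4})$ follows from Theorem~\ref{thm:main}. The lower bound needs the cumulative definition.

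To see this, let $n=2$, let $\rho$ be uniform, and let $V$ consist of the affine functions $a+b\cdot x$ on $B$. Orbits correspond to pairs $(a,|b|)$. For generic $f$, the first moment misses $b$, the second misses the sign of $a$, and the third determines the orbit, so $d'=3$. However, $\int f$ and $\|f\|^2$ determine every orbit. Proposition~\ref{prop:upper} with $m=2$ therefore gives recovery as soon as $N/\sigma^4\to\infty$.
\end{remark}

\begin{remark}[Priors and randomization]
If the signal is known to lie in a closed set $\Theta\subset V$, both bounds hold with the same proofs when all candidates $h$ are taken from $\Theta$. The simulated noise in $\widehat P$ can be removed by taking the conditional expectation given the data. By Jensen's inequality, this preserves Proposition~\ref{prop:estimate}.
\end{remark}

\section{Outlook}

The gap between the exponents $2d$ and $2d+4$ remains. Proposition~\ref{prop:upper} does not use the antipodal condition, so narrowing the gap from above reduces to a deterministic question. For example, showing that autocorrelations of order at most three determine a generic orbit in a given space $V$ would give the upper bound $\omega(\sigma^6)$ in both models. Our estimator solves a polynomial fitting problem, and we make no claim about its computational cost.

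\appendix

\section{Extraction and identifiability}\label{app:extraction}

\subsection{Proof of Theorem~\ref{thm:extraction}}

The moment vanishes when any argument leaves $B$, so
\begin{equation}\label{eq:lens}
\frac{A_f^{(k+2)}(r\theta,-r\theta,\eta)}{v(r)}=\frac1{v(r)}\int_{\Lambda_r(\theta)}M_f^{(k+2)}(x+r\theta,\,x-r\theta,\,x+\eta_1,\dots,x+\eta_k)\,dx .
\end{equation}
On the lens, the parallelogram law gives $|x|^2\le R^2-r^2$. Thus, as $r\uparrow R$, the argument of the integrand eventually lies in $B^{k+2}$, and it tends to $(R\theta,-R\theta,\eta)$ uniformly in $x$ and $\theta$. The moment is uniformly continuous on $B^{k+2}$, so the average~\eqref{eq:lens} tends to $M_f^{(k+2)}(R\theta,-R\theta,\eta)$ uniformly in $\theta$. The integral of this limit over $\theta$ is
\[
\E_Q\Big[C_{f_Q}\prod_{j=1}^kf_Q(\eta_j)\Big]=C_fM_f^{(k)}(\eta).
\]
This proves~\eqref{eq:extraction}. Dividing by the case $k=0$ gives the ratio formula. \qed

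\subsection{Proof of Corollary~\ref{cor:ident}}

By~\eqref{eq:extraction} and continuity, $A_h^{(k+2)}=A_f^{(k+2)}$ implies
\begin{equation}\label{eq:match}
C_hM_h^{(k)}=C_fM_f^{(k)}\quad\text{on }B^k .
\end{equation}
For Part 1, the case $k=0$ gives $C_h=C_f\ne0$. The cases $k=1,\dots,d$ then give equality of the moments, so $h\in Gf$.

For Part 2, we have only the case $k=d$, which reads $M_f^{(d)}=\lambda M_h^{(d)}$ with $\lambda=C_h/C_f$. If $d$ is even, then $\lambda>0$: both moments are nonnegative on the diagonal, where $M_f^{(d)}$ has integral $\int f^d>0$. For either parity we can therefore write $\lambda=c^d$ with $c$ real, and with $c>0$ if $d$ is even. Then $M_{ch}^{(d)}=M_f^{(d)}$, so $ch\in Gf$. Hence $C_f=c^2C_h=c^{d+2}C_f$, which forces $c=1$. \qed

\section{Statistical analysis}\label{app:stat}

\subsection{Proof of Proposition~\ref{prop:estimate}}\label{app:estimate}

Condition on the positions; the bounds below do not depend on them. Extend $y$ to $\R^n$ with simulated white noise outside $\Omega$. Then simulate an independent white noise $\xi'$ on $\R^n$, of the same variance, and set
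\[
z=y+\mathrm i\xi'=u+\zeta,\qquad u=\sum_\ell f_\ell,\qquad f_\ell=f_{Q_\ell}(\cdot-x_\ell),\qquad \zeta=\xi+\mathrm i\xi'.
\]
Fix $1\le k\le m$ and smooth real functions $\varphi_1,\dots,\varphi_k$ supported in $B$. Write $\varphi_j^x=\varphi_j(\cdot-x)$, and define
\[
X(x)=\prod_{j=1}^kz(\varphi_j^x),\qquad S=\frac1N\int_{\Omega+B}X(x)\,dx .
\]
The Gaussian fields $x\mapsto\zeta(\varphi_j^x)$ have continuous versions because the $\varphi_j$ are smooth, so this is an ordinary integral. By the separation in~\eqref{eq:common}, each window $x+B$ meets at most one of the balls $x_\ell+B$.

\paragraph{The mean.} For every real $\alpha$, the process $e^{\mathrm i\alpha}\zeta$ has the same law as $\zeta$. The mean of a product of $q\ge1$ variables $\zeta(\psi)$ is therefore unchanged by multiplication by $e^{\mathrm iq\alpha}$, so it is zero. Expanding $X(x)$, and using that $\zeta$ is independent of $u$, we get
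\[
\E X(x)=\E\prod_{j=1}^k\ip{u}{\varphi_j^x}=\sum_{\ell=1}^N\E\prod_{j=1}^k\ip{f_\ell}{\varphi_j^x}.
\]
The second equality holds because the window meets at most one copy. Each summand vanishes for $x\notin\Omega+B$, so it may be integrated over all of $\R^n$. By Fubini's theorem, all $N$ integrals are equal, and
\begin{equation}\label{eq:mean}
\E S=\int_{B^k}A_f^{(k)}(\tau)\,\varphi_1(\tau_1)\cdots\varphi_k(\tau_k)\,d\tau .
\end{equation}

\paragraph{The variance.} Each factor of $X(x)$ is the sum of a term bounded by $\|f\|\|\varphi_j\|$ and a centered complex Gaussian of variance $2\sigma^2\|\varphi_j\|^2$. H\"older's inequality gives $\E|X(x)|^2\le K\sigma^{2k}$. If $|x-x'|>4R$, the two windows are disjoint and no ball $x_\ell+B$ meets both, so $X(x)$ and $X(x')$ are independent. Integrating the covariance over the remaining pairs gives
\begin{equation}\label{eq:var}
\E|S-\E S|^2\le\frac{\vol(\Omega+B)\,\vol(4B)}{N^2}\,K\sigma^{2k}\le K\beta^2 .
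\end{equation}

\paragraph{Finitely many statistics suffice.} A continuous function on $B^k$ that is orthogonal to all products $\varphi_1(\tau_1)\cdots\varphi_k(\tau_k)$ is zero. The linear functionals in~\eqref{eq:mean} thus separate the points of the finite-dimensional space $\mathcal E_k$, and finitely many of them form a coordinate system on it. Choose such a system for each $k\le m$, independently of $f$. Let $\widehat P\in\mathcal E$ be the element whose coordinates are the real parts of the corresponding statistics $S$. All norms on $\mathcal E$ are equivalent, so~\eqref{eq:mean} and~\eqref{eq:var} give the claim. \qed

\subsection{Proof of Proposition~\ref{prop:upper}}\label{app:upper}

We first show that for every $\epsilon>0$ there is $K$ such that
\begin{equation}\label{eq:stability}
\dist(h,Gf)^2\le\epsilon+K\|P(h)-P(f)\|_\infty\qquad\text{for all }h\in V.
\end{equation}
If $\|h\|\ge2\|f\|$, the identity $A_h^{(2)}(0,0)=\|h\|^2$ gives
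\[
\dist(h,Gf)^2\le(\|h\|+\|f\|)^2\le3(\|h\|^2-\|f\|^2)\le3\|P(h)-P(f)\|_\infty .
\]
It remains to consider the $h$ with $\|h\|\le2\|f\|$ and $\dist(h,Gf)^2\ge\epsilon$. They form a compact set on which $P(h)\neq P(f)$. The continuous ratio $\dist(h,Gf)^2/\|P(h)-P(f)\|_\infty$ is bounded there, which proves~\eqref{eq:stability}.

Now fix a dense sequence in $V$. Let $\hat f$ be its first element satisfying
\[
\|P(\hat f)-\widehat P\|_\infty\le\inf_{h\in V}\|P(h)-\widehat P\|_\infty+\beta .
\]
This is a measurable rule that does not involve $f$. The triangle inequality gives
\[
\|P(\hat f)-P(f)\|_\infty\le2\|\widehat P-P(f)\|_\infty+\beta .
\]
Substitute $h=\hat f$ in~\eqref{eq:stability}, take expectations, and apply Proposition~\ref{prop:estimate}. \qed

\subsection{Proof of Proposition~\ref{prop:lower}}

\paragraph{Reduction to $\SO(n)$.} Let $T_\ell$ denote translation by $x_\ell$. The subspaces $T_\ell V\subset L^2(\Omega)$ are mutually orthogonal; let $\Pi$ be the projection onto their sum. Given samples $Y_\ell$ from Problem~\ref{prob:SO}, simulate the positions and a white noise $\xi$, and set
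\[
y(\varphi)=\sum_\ell\ip{T_\ell Y_\ell}{\varphi}+\xi(\varphi-\Pi\varphi).
\]
Whatever the signal, this process has the law of~\eqref{eq:model}. It therefore suffices to prove the bound for randomized estimators in Problem~\ref{prob:SO}.

\paragraph{One sample.} Let $a=\E f_Q$ and $b=2\max(\|f\|,\|h\|)$. After subtracting $a$ and dividing by $\sigma$, a sample is $U+Z$ under $f$ and $W+Z$ under $h$, where
\[
U=(f_Q-a)/\sigma,\qquad W=(h_Q-a)/\sigma .
\]
Both vectors have norm at most $b/\sigma$, we have $\E U=0$, and $\E U^{\otimes k}=\E W^{\otimes k}$ for $k<d$. With respect to the standard Gaussian measure $\nu$ on $V$, the density of $U+Z$ is
\[
L_U(s)=\E\exp\big(\ip sU-\|U\|^2/2\big),
\]
and similarly for $W$. Jensen's inequality gives $L_U\ge e^{-b^2/2}$. Taking $U$ and $W$ independent, a Gaussian integral gives
\[
\int L_UL_W\,d\nu=\E e^{\ip UW}=\sum_{k\ge0}\frac{\ip{\E U^{\otimes k}}{\E W^{\otimes k}}}{k!},
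\]
and the analogous series hold for $L_U^2$ and $L_W^2$. Hence
\[
\chi^2:=\int\frac{(L_W-L_U)^2}{L_U}\,d\nu\le e^{b^2/2}\sum_{k\ge d}\frac{\|\E U^{\otimes k}-\E W^{\otimes k}\|^2}{k!}\le\frac{4e^{3b^2/2}}{\sigma^{2d}} .
\]

\paragraph{$N$ samples.} Under $f$, the likelihood ratio of $h$ to $f$ has second moment $(1+\chi^2)^N\le\exp(KN/\sigma^{2d})$. By the Cauchy--Schwarz inequality, every event $F$ satisfies
\[
\P_h(F)^2\le\P_f(F)\exp(KN/\sigma^{2d}).
\]
Take $F=\{\dist(\hat f,Gf)\ge\Delta/2\}$. Outside $F$ we have $\dist(\hat f,Gh)\ge\Delta/2$. If $\P_h(F)\le1/2$, then $\MSE(\hat f,h)\ge\Delta^2/8$. Otherwise $\P_f(F)\ge\frac14\exp(-KN/\sigma^{2d})$, and so
\[
\MSE(\hat f,f)\ge\frac{\Delta^2}{16}\exp(-KN/\sigma^{2d}).
\]
The stated bound holds in both cases. \qed

\end{document}
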